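\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem*{notations}{\sc Notations}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}_p}
\newcommand{\lk}{\mathrm{lk}}

\title{\large\textbf{On the mean exponent of $p$-class groups\\ in unramified towers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The mean exponent of a finite abelian $p$-group is the logarithm of its order divided by its rank. Hajir and Maire constructed unramified towers of number fields in which the mean exponent of the $p$-class groups is bounded. We show that this boundedness fails in general. For every odd prime $p$, infinitely many cyclic number fields of degree $2p$ have a tower of successive unramified extensions of degree $p$ along which the mean exponent tends to infinity. The towers are obtained from eight primes with prescribed linking numbers.
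\end{abstract}

%------------------------------------------------------------------
\section{Introduction}

Throughout this paper, $p$ is an odd prime number. For a number field $K$, we write $A(K)$ for the Sylow $p$-subgroup of its ideal class group. If $A(K)\simeq\bigoplus_{i=1}^d\mathbb Z/p^{a_i}\mathbb Z$ with $d\ge1$ and all $a_i\ge1$, the \emph{mean exponent} of $A(K)$ is
\[
\mathbb M(K)=\frac{a_1+\cdots+a_d}{d}=\frac{\log_p|A(K)|}{\dim_{\Fp}A(K)/p}.
\]
In a $\Zp$-extension with Iwasawa invariants $\mu=0$ and $\lambda>0$, the ranks of the $p$-class groups are bounded while their orders grow, so the mean exponent tends to infinity (cf.\ \cite[\S13.3]{Was}).

Hajir and Maire \cite{HM} introduced the mean exponent to study the corresponding question for unramified and tamely ramified towers. In an unramified tower $K_0\subset K_1\subset\cdots$ the root discriminant is constant, and hence $\log|A(K_m)|=O([K_m:\Q])$. So $\mathbb M(K_m)$ is bounded whenever the $p$-rank grows linearly with the degree, and genus theory provides towers with such growth (cf.\ \cite{Haj}). Combining this with the estimates of \cite{TV}, Hajir and Maire obtained towers with explicitly bounded mean exponent. The opposite behaviour would occur in a $p$-class field tower with infinite $p$-adic analytic Galois group, but the Fontaine--Mazur conjecture \cite{FM} predicts that no such tower exists. This leaves the following question:
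\begin{quote}
\emph{Is the mean exponent of the $p$-class groups bounded in every unramified $p$-tower of number fields?}
\end{quote}
As far as we know, no tower with unbounded mean exponent was known, even if tame ramification at finitely many primes is allowed.

We answer the question in the negative. For infinitely many cyclic fields $K_0$ of degree $2p$, we construct a tower $K_0\subset K_1\subset\cdots$ such that each $K_{m+1}/K_m$ is an unramified cyclic extension of degree $p$ and
\[
\mathbb M(K_m)\ge\frac{\log m}{100\,p^3}
\]
for all large $m$ (Theorem \ref{thm:main}). The result is unconditional. Although an unramified tower contains no $\Zp$-extension of a number field, ours contains longer and longer cyclic extensions along which the class groups grow as they do when $\mu=0$ and $\lambda>0$. The argument is divided as follows.

In Section \ref{sec:filt}, we consider a pro-$p$ group $G$ for which the graded algebra of $\Fp[[G]]$ has relations of small degree. One coordinate of $\Zp[[G]]$ is then almost a homomorphism on deep subgroups of $G$. It cuts out the long cyclic quotients and the chain of open subgroups that we use (Proposition \ref{prop:chain}). Filtrations which give a positive weight to $p$ go back to Lazard \cite{Laz}, and Lemma \ref{lem:weight} is close to Labute's description \cite{Lab} of the lower $p$-central series of a mild group.

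In Section \ref{sec:koch}, we apply Koch's presentation \cite{Koch} to eight suitably linked primes. We determine the graded algebra of the resulting Galois group (Theorem \ref{thm:graded}), and we bound the generator ranks of its open subgroups by Fox derivatives (Proposition \ref{prop:plus}).

In Section \ref{sec:class}, we adjoin an imaginary quadratic field. The order of the minus part of each $p$-class group is then a determinant (Proposition \ref{prop:minus}), and an estimate of its eigenvalues completes the proof.

\begin{notations}
The valuation $\ord$ of $\overline{\Q}_p$ is normalized by $\ord\,p=1$. For a finitely generated pro-$p$ group $G$, we put $\Lambda=\Zp[[G]]$ and $\Omega=\Fp[[G]]$, with augmentation ideals $I$ and $J$ respectively. The lower central series is $\{G_i\}$, and the Zassenhaus filtration is $G_{(m)}=\{g\in G\mid g-1\in J^m\}$. We put
\[
\mathcal A(G)=\bigoplus_{m\ge0}J^m/J^{m+1},\qquad
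\mathfrak g=\bigoplus_{m\ge1}G_{(m)}/G_{(m+1)}.
\]
For $t\in G$, the class of $t-1$ in $J/J^2$ is denoted by $\overline t$. For an open subgroup $H$, we consider the right modules $E_H=\Zp[H\backslash G]$ and $W_H=\Fp[H\backslash G]$, and we put $\gr W_H=\bigoplus_m W_HJ^m/W_HJ^{m+1}$.
\end{notations}

%------------------------------------------------------------------
\section{Filtrations and cyclic quotients}\label{sec:filt}

We use two standard facts due to Jennings, Lazard and Quillen (cf.\ \cite[Chapters 11 and 12]{DDMS}, \cite{Qui}). First, $G_{(m)}$ is topologically generated by the elements $g^{p^a}$ with $g\in G_i$ and $ip^a\ge m$. Second, $\mathcal A(G)$ is the restricted enveloping algebra of $\mathfrak g$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ordered monomials with exponents less than $p$ in any ordered basis of $\mathfrak g$ therefore form a basis of $\mathcal A(G)$.

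\subsection{Weights on the group algebra.}
Let $x_1,\dots,x_d$ be a minimal system of generators of $G$, and let $w\ge1$ be an integer. We say that $\mathcal A(G)$ is \emph{defined in degrees $\le w$} if the ideal of relations among $\overline x_1,\dots,\overline x_d$ is generated by homogeneous elements of degree at most $w$. Choose a set $\mathfrak B\subset\Lambda$ of monomials in the $x_i-1$ such that the corresponding monomials in the $\overline x_i$ form a basis of $\mathcal A(G)$. Put
\[
\mathcal F^n=\sum_{wa+i\ge n}p^aI^i\subset\Lambda .
\]
These open ideals form a basis of neighbourhoods of $0$, and $\mathcal F^n\mathcal F^{n'}\subset\mathcal F^{n+n'}$.

\begin{lemma}\label{lem:weight}
Each element of $\Lambda$ has a unique expansion $\sum_{b\in\mathfrak B}c_bb$ with $c_b\in\Zp$. If $\mathcal A(G)$ is defined in degrees $\le w$, this element lies in $\mathcal F^n$ if and only if
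\[
w\,\ord\,c_b+\deg b\ge n\quad\text{for all }b\in\mathfrak B .
\]
\end{lemma}

\begin{proof}
The map $\prod_{\mathfrak B}\Zp\to\Lambda$ is bijective modulo $p$, and both sides are $p$-adically complete and torsion-free. Hence it is bijective. The `if' part holds because $\mathcal F^n$ is closed.

The graded $\Fp$-algebra $\bigoplus_n\mathcal F^n/\mathcal F^{n+1}$ is generated by the classes of the $x_i-1$ in degree $1$ and the class of $p$ in degree $w$. Let $R$ be a defining relation of $\mathcal A(G)$ of degree $m\le w$, with its coefficients lifted to $\Zp$. Then
\[
R(x_1-1,\dots,x_d-1)\in(I^{m+1}+p\Lambda)\cap I=I^{m+1}+pI\subset\mathcal F^{m+1},
\]
so $R$ also holds in $\bigoplus_n\mathcal F^n/\mathcal F^{n+1}$. Consequently $\mathcal F^n/\mathcal F^{n+1}$ is spanned by the elements $p^ab$ with $b\in\mathfrak B$ and $wa+\deg b=n$. The `only if' part follows by successive approximation and the uniqueness of the expansion.
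\end{proof}

For finite groups, this gives an estimate of eigenvalues.

\begin{lemma}\label{lem:eigen}
Let $Q$ be a finite $p$-group with $Q_{(r+1)}=1$, where $r\ge1$, and let $\theta$ lie in the augmentation ideal of $\Zp[Q]$. Then each eigenvalue $\eta$ of $\theta$ on a finite-dimensional $\Q_p[Q]$-module satisfies $\ord\,\eta\ge1/(pr)$.
\end{lemma}

\begin{proof}
The algebra $\mathcal A(Q)$ is generated by a homogeneous basis $\{Z_a\}$ of the Lie algebra of $Q$, subject to the relations which express $[Z_a,Z_{a'}]$ and $Z_a^p$ in this basis. Since $\deg Z_a\le r$, these relations have degree at most $pr$. Writing each $Z_a$ as a homogeneous polynomial in the generators of degree $1$, we see that $\mathcal A(Q)$ is defined in degrees $\le pr$.

Apply Lemma \ref{lem:weight} with $w=pr$, and let $D$ be the largest degree in the finite set $\mathfrak B$. Since $\theta^n\in\mathcal F^n$, all coefficients of $\theta^n$ have valuation at least $(n-D)/(pr)$. Elements of $\Zp[Q]$ have integral eigenvalues, so $n\,\ord\,\eta\ge(n-D)/(pr)$. Now let $n\to\infty$.
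\end{proof}

\subsection{A chain of open subgroups.}\label{sbsec:chain}
In the rest of this section, we assume that $\mathcal A(G)$ is defined in degrees $\le p$, and we take $w=p$. Fix a linear form $f:J^p/J^{p+1}\to\Fp$. An element $T\in J/J^2$ is called \emph{regular} if $f(T^p)\ne0$. We assume that a regular element exists.

Lift $f$ to a continuous linear form $\widetilde f:\Lambda\to\Zp$ by lifting its values on the elements of $\mathfrak B$ of degree $p$, and by putting $\widetilde f(b)=0$ for all other $b\in\mathfrak B$. For $g\in G$, put
\[
\varphi(g)=\widetilde f(g-1).
\]
For $j\ge1$, we define open normal subgroups
\[
V_j=\{g\in G\mid g-1\in\mathcal F^{pj}\},\qquad
V_j^+=\{g\in G\mid g-1\in\mathcal F^{pj+1}\}.
\]
Then $V_{j+1}\subset V_j^+\subset V_j\subset G_{(2)}$ and $\bigcap_jV_j=1$.

\begin{lemma}\label{lem:phi}
The following statements hold for every $j\ge1$.
\begin{enumerate}
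\item[(1)] $\varphi(V_j)\subset p^{j-1}\Zp$ and $\varphi(V_j^+)\subset p^j\Zp$.
\item[(2)] $\varphi$ induces a homomorphism $V_j\to\Zp/p^{2j-1}\Zp$.
\item[(3)] $G_{(p^j+1)}\subset V_j^+$.
\item[(4)] If $\overline t$ is regular, then $t^{p^j}\in V_j$ and $\ord\,\varphi(t^{p^j})=j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weight}, we have $\widetilde f(\mathcal F^n)\subset p^{\lceil n/p\rceil-1}\Zp$ for $n\ge1$. This gives (1). It also gives (2), because
\[
(gh-1)-(g-1)-(h-1)=(g-1)(h-1)\in\mathcal F^{2pj}\qquad(g,h\in V_j).
\]

For the remaining statements, note that for integers $i\ge1$ and $b\ge0$,
\begin{equation}\label{eq:elem}
ip^b\ge p^j\ \Longrightarrow\ pb+i\ge pj,\ \text{ with equality only if }(i,b)=(p,j-1).
\end{equation}
This is clear if $b\ge j-1$. If $b=j-r$ with $r\ge2$, it follows from $p^r>pr$.

Let $g\in G_i$, so that $g-1\in I^i$. In the expansion
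\[
g^{p^a}-1=\sum_{m=1}^{p^a}\binom{p^a}{m}(g-1)^m,
\]
the $m$th term lies in $p^bI^{im}$ with $b=a-\ord\,m$, and $imp^b\ge ip^a$. If $ip^a>p^j$, every term lies in $\mathcal F^{pj+1}$ by (\ref{eq:elem}). This proves (3). Taking $g=t$, $i=1$ and $a=j$, we find that $t^{p^j}\in V_j$ and
\[
t^{p^j}-1\equiv\binom{p^j}{p}(t-1)^p\mod\mathcal F^{pj+1}.
\]
The binomial coefficient has valuation $j-1$, and $\widetilde f((t-1)^p)$ reduces to $f(\overline t^{\,p})\neq0$ modulo $p$. This proves (4).
\end{proof}

For $n\ge1$, put
\[
H_n=\{g\in V_n\mid\varphi(g)\equiv0\ (\mathrm{mod}\ p^{2n-1})\}.
\]
By Lemma \ref{lem:phi}, this is a subgroup containing $V_{2n}$, and $V_n/H_n$ is cyclic of order $p^n$. Moreover $H_{n+1}\subset H_n$ and $\bigcap_nH_n=1$.

\begin{proposition}\label{prop:chain}
Let $H$ be a subgroup with $H_{n+1}\subset H\subset H_n$, and put $\kappa=[G:H]/p^{2n}$.
\begin{enumerate}
\item[(1)] We have $\kappa\ge1$, and every regular $T$ satisfies
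\[
\dim_{\Fp}\gr W_H/(\gr W_H)T\le\kappa .
\]
\item[(2)] For $n<j<2n$, we have
\[
G_{(p^j+1)}\subset HV_{j+1}\subsetneq HV_j,\qquad[G:HV_{j+1}]\ge p^{j-1}\kappa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=\overline t$ be regular. We claim that
\begin{equation}\label{eq:avoid}
t^{p^j}\notin H_nV_j^+\qquad(1\le j<2n).
\end{equation}
By Lemma \ref{lem:phi} (4), it suffices to see that $\varphi(H_nV_j^+)\subset p^j\Zp$. If $j<n$, this holds because $H_n\subset V_j^+$. If $n\le j<2n$, both $H_n$ and $V_j^+$ lie in the kernel of the homomorphism $V_n\to\Zp/p^j\Zp$ induced by $\varphi$. This proves the claim.

(1) The Lie subalgebra $\mathfrak h=\bigoplus_m(H\cap G_{(m)})/(H\cap G_{(m+1)})$ of $\mathfrak g$ has codimension $r=\log_p[G:H]$. The class of $t^{p^j}$ in degree $p^j$ is $T^{p^j}$. For $1\le j<2n$, it is not in $\mathfrak h$ by (\ref{eq:avoid}) and Lemma \ref{lem:phi} (3). Also $T\notin\mathfrak h$, since $H\subset G_{(2)}$. These $2n$ elements have distinct degrees, so they are linearly independent modulo $\mathfrak h$. In particular $\kappa=p^{r-2n}\ge1$.

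Choose an ordered homogeneous basis of $\mathfrak g$ which begins with a basis of $\mathfrak h$ and ends with $T,T^p,\dots,T^{p^{2n-1}}$. There remain $r-2n$ elements in the middle. By the PBW theorem,
\[
\dim_{\Fp}\mathcal A(G)/(\mathfrak h\mathcal A(G)+\mathcal A(G)T)\le p^{r-2n}=\kappa .
\]
The module $\gr W_H$ is generated by the trivial coset, which is annihilated by $\mathfrak h$. Hence it is a quotient of $\mathcal A(G)/\mathfrak h\mathcal A(G)$, and (1) follows.

(2) Let $\psi:V_{n+1}\to\Zp/p^{2n+1}\Zp$ be the homomorphism induced by $\varphi$. Its kernel is $H_{n+1}$, and Lemma \ref{lem:phi} gives
\[
\psi(V_j^+)\subset p^j\Zp/p^{2n+1}\Zp=\psi(V_{j+1}).
\]
Hence $G_{(p^j+1)}\subset V_j^+\subset H_{n+1}V_{j+1}\subset HV_{j+1}$. By (\ref{eq:avoid}), the element $t^{p^j}\in V_j$ is not in $HV_{j+1}$. Finally,
\[
[HV_{j+1}:H]\le[V_{j+1}:V_{j+1}\cap H_{n+1}]=p^{2n+1-j},
\]
which is the last inequality.
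\end{proof}

%------------------------------------------------------------------
\section{A Galois group with eight ramified primes}\label{sec:koch}

\subsection{Linking numbers.}
Fix an imaginary quadratic field $k\not\subset\Q(\mu_p)$ whose class number is prime to $p$, for example $k=\Q(\sqrt{-1})$. Let $\ell,\ell'\equiv1\pmod p$ be distinct primes, and let $g_{\ell'}$ be a primitive root modulo $\ell'$. The linking number $\lk(\ell,\ell')\in\Fp$ is the class of an integer $a$ with $\ell^{-1}\equiv g_{\ell'}^a\pmod{\ell'}$. We put $\lk(\ell,\ell)=0$.

Put $\Sigma=(\mathbb Z/4\mathbb Z)\times\{1,2\}$. We consider sets $S=\{\ell_v\}_{v\in\Sigma}$ of eight primes congruent to $1$ modulo $p$ which satisfy the following conditions for some choice of primitive roots:
\begin{itemize}
\item[(a)] $\lk(\ell_{i,a},\ell_{j,b})$ is $1$ if $j=i+1$, and is $0$ otherwise.
\item[(b)] $\ell_{0,1}$ splits in $k$, and the other seven primes are inert in $k$.
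\end{itemize}

\begin{lemma}[cf.\ {\cite[\S6]{Lab}}]\label{lem:primes}
There are infinitely many such sets $S$.
\end{lemma}

\begin{proof}
We choose the primes one at a time. Suppose that $\ell_1,\dots,\ell_r$ and their primitive roots have been chosen, and let $F_i$ be the subfield of $\Q(\mu_{\ell_i})$ of degree $p$. The three fields
\[
k(\mu_p),\qquad F_1\cdots F_r(\mu_p),\qquad\Q(\mu_p,\ell_1^{1/p},\dots,\ell_r^{1/p})
\]
have degrees $2$, $p^r$, $p^r$ over $\Q(\mu_p)$. They are linearly disjoint over $\Q(\mu_p)$, since $\Gal(\Q(\mu_p)/\Q)$ acts trivially on the second Galois group and by the cyclotomic character on the third.

Fix a generator $\zeta$ of $\mu_p$. By Chebotarev's theorem, there are infinitely many primes $\mathfrak l$ of $\Q(\mu_p)$, lying over primes $\ell\equiv1\pmod p$, for which the following are arbitrarily prescribed: the decomposition of $\ell$ in $k$, the numbers $\lk(\ell,\ell_i)$, and the exponents $a_i$ in $\ell_i^{(\ell-1)/p}\equiv\zeta^{-a_i}\pmod{\mathfrak l}$. If we choose $g_\ell$ with $g_\ell^{(\ell-1)/p}\equiv\zeta\pmod{\mathfrak l}$, then $\lk(\ell_i,\ell)=a_i$.
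\end{proof}

We fix such a set $S$. By Koch's theorem \cite[\S11.4]{Koch}, the Galois group of the maximal pro-$p$-extension of $\Q$ unramified outside $S$ has a presentation with generators $x_v$ and relations $y_vx_vy_v^{-1}=x_v^{\ell_v}$ $(v\in\Sigma)$. Here $x_v$ generates the inertia group of a prime over $\ell_v$, the word $y_v$ represents a Frobenius element of that prime, and $y_v\equiv\prod_{v'}x_{v'}^{\lk(\ell_v,\ell_{v'})}$ modulo the Frattini subgroup.

Let $L$ be the maximal subextension in which all ramification indices divide $p$. From now on, we put
\begin{equation}\label{eq:pres}
G=\Gal(L/\Q)=\langle\,x_v\mid x_v^p=1,\ x_vy_v=y_vx_v\ \ (v\in\Sigma)\,\rangle .
\end{equation}
The field $L$ is totally real because $p$ is odd. Let $F\subset L$ be the cyclic field of degree $p$ defined by the homomorphism $G\to\mathbb Z/p\mathbb Z$ which sends every $x_v$ to $1$. Then $L/F$ is unramified. Conversely, the maximal unramified pro-$p$-extension of $F$ is Galois over $\Q$, and so it lies in $L$. Thus $L$ is the $p$-class field tower of $F$, and
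\begin{equation}\label{eq:cft}
A(L^H)\simeq H^{\mathrm{ab}}\quad\text{for every open subgroup }H\subset\Gal(L/F).
\end{equation}

Put $N_v=1+x_v+\cdots+x_v^{p-1}$, which equals $(x_v-1)^{p-1}$ in $\Omega$. The Fox derivatives of the relations (\ref{eq:pres}) give a presentation of the left $\Omega$-module $J$ (cf.\ \cite[Chapter V, \S6]{NSW}). It has generators $e_v\mapsto x_v-1$ and relations
\begin{equation}\label{eq:fox}
N_ve_v,\qquad
r_v=(1-y_v)e_v+(x_v-1)\sum_{v'\in\Sigma}\frac{\partial y_v}{\partial x_{v'}}\,e_{v'}\qquad(v\in\Sigma).
\end{equation}

\subsection{The graded algebra.}
Put $X_v=\overline x_v$ and $T_i=X_{i,1}+X_{i,2}$. Condition (a) says that $\overline y_{i,a}=T_{i+1}$.

\begin{theorem}\label{thm:graded}
The algebra $\mathcal A(G)$ has the presentation with generators $X_{i,a}$ and relations
\begin{equation}\label{eq:rels}
X_{i,a}^p=0,\qquad X_{i,a}T_{i+1}=T_{i+1}X_{i,a}\qquad((i,a)\in\Sigma).
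\end{equation}
The four elements $T_i^p$ are linearly independent in $\mathcal A(G)$.
\end{theorem}

\begin{proof}
Let $\mathcal A'$ be the algebra defined by (\ref{eq:rels}). By (\ref{eq:pres}), there is a surjection $\mathcal A'\to\mathcal A(G)$. We compare the two Hilbert series. For a graded algebra $\mathcal R$, let $h(\mathcal R)\in\mathbb Z[[s]]$ be its Hilbert series, and put
\[
u=1-(1+s+\cdots+s^{p-1})^{-1}.
\]

We first decompose $\mathcal A'$ into amalgamated products, as in the construction of Higman's group \cite{Hig}. If connected graded algebras $\mathcal R_1,\mathcal R_2$ contain $\mathcal R_0$ and are free over it on both sides, then
\begin{equation}\label{eq:amalgam}
h(\mathcal R_1*_{\mathcal R_0}\mathcal R_2)^{-1}=h(\mathcal R_1)^{-1}+h(\mathcal R_2)^{-1}-h(\mathcal R_0)^{-1}
\end{equation}
(cf.\ \cite{Cohn}, \cite[\S5.1]{Lem}). All algebras below are restricted enveloping algebras, and all maps come from restricted Lie algebras. By the PBW theorem, freeness therefore follows from injectivity.

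Put $\mathcal B_i=\Fp\langle X_{i,1},X_{i,2}\rangle/(X_{i,1}^p,X_{i,2}^p)$. It has a basis consisting of the words without $p$ consecutive equal letters, and $T_i^m$ is the sum of all such words of length $m$. Hence $T_i$ generates a polynomial subalgebra of $\mathcal B_i$. Put
\[
\mathcal C_i=(\mathcal B_i\otimes\Fp[T_{i+1}])*_{\Fp[T_{i+1}]}\mathcal B_{i+1},\qquad
\mathcal D_i=\mathcal C_i*_{\mathcal B_{i+1}}\mathcal C_{i+1}.
\]
Comparing presentations, we have $\mathcal A'=\mathcal D_0*_{\mathcal B_0*\mathcal B_2}\mathcal D_2$. The maps from $\mathcal B_i$ and $\mathcal B_{i+1}$ to $\mathcal C_i$, and from $\mathcal B_i*\mathcal B_{i+2}$ to $\mathcal D_i$, are injective, because sending the other generators to $0$ defines retractions. So (\ref{eq:amalgam}) gives successively
\begin{align*}
h(\mathcal B_i)^{-1}&=1-2u,&
h(\mathcal C_i)^{-1}&=1-2u-2u(1-s),\\
h(\mathcal B_0*\mathcal B_2)^{-1}&=1-4u,&
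h(\mathcal D_i)^{-1}&=1-2u-4u(1-s),
\end{align*}
and finally
\begin{equation}\label{eq:series}
h(\mathcal A')^{-1}=1-8u(1-s).
\end{equation}
The retractions $\mathcal A'\to\mathcal B_i$ also show that the $T_i^p$ are linearly independent in $\mathcal A'$.

Next we bound $h=h(\mathcal A(G))$ from below, following the argument of Golod and Shafarevich \cite{GS}. Fix $v\in\Sigma$. A PBW basis in which $X_v$ comes last lifts to a topological basis of $\Omega$, compatible with the $J$-adic filtration, of the form $\{\beta(x_v-1)^a\mid 0\le a<p\}_\beta$. Since $(x_v-1)^p=0$, the left ideal $\Omega N_v$ is topologically spanned by the elements with $a=p-1$. Hence the graded module associated with $\Omega/\Omega N_v$ has Hilbert series $hu/s$.

The coefficients of $r_v$ lie in $J$, and $N_vr_v=(1-y_v)N_ve_v$. So for $m\ge1$, tensoring the presentation (\ref{eq:fox}) with $\Omega/J^m$ gives an exact sequence
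\[
\bigoplus_{v\in\Sigma}\Omega/(\Omega N_v+J^{m-1})\longrightarrow
\bigoplus_{v\in\Sigma}\Omega/(\Omega N_v+J^m)\longrightarrow J/J^{m+1}\longrightarrow0 .
\]
Counting dimensions, we obtain
\[
\frac{h-1}{1-s}\succeq\frac{8uh-8suh}{1-s},
\qquad\text{that is,}\qquad
\frac{(1-8u(1-s))\,h}{1-s}\succeq\frac1{1-s},
\]
where $\succeq$ denotes the coefficientwise inequality. We multiply by $h(\mathcal A')$, which has nonnegative coefficients. By (\ref{eq:series}), the result is $h/(1-s)\succeq h(\mathcal A')/(1-s)$. Hence the surjection $\mathcal A'\to\mathcal A(G)$ is an isomorphism.
\end{proof}

In particular, $\mathcal A(G)$ is defined in degrees $\le p$. We choose the linear form $f$ of Section \ref{sbsec:chain} so that $f(T_i^p)=1$ for all $i$, and we define $V_j$ and $H_n$ accordingly. For $a\in\Fp$, the relations (\ref{eq:rels}) give $(T_1-aX_{0,1})^p=T_1^p$. Thus
\begin{equation}\label{eq:regular}
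T_0,\ T_1,\ T_2,\ T_3\ \text{ and }\ T_1-aX_{0,1}\ (a\in\Fp)\ \text{ are regular.}
\end{equation}

\subsection{Generator ranks of open subgroups.}
The following estimate is a graded version of the known principle that a chain of commuting elements of infinite order forces small generator ranks of subgroups (cf.\ \cite{AGN}). We use the elementary fact that the cokernel of a filtered map of finite-dimensional spaces has dimension at most that of the cokernel of the associated graded map.

\begin{proposition}\label{prop:plus}
If $H_{n+1}\subset H\subset H_n$ and $\kappa=[G:H]/p^{2n}$, then $\dim_{\Fp}H^{\mathrm{ab}}/p\le9\kappa$.
\end{proposition}

\begin{proof}
By Shapiro's lemma, there is an exact sequence
\[
0\longrightarrow H^{\mathrm{ab}}/p\longrightarrow W_H\otimes_\Omega J\longrightarrow W_H\longrightarrow\Fp\longrightarrow0 .
\]
Put $\overline W=\gr W_H$. By (\ref{eq:fox}) and condition (a), the dimension of $W_H\otimes_\Omega J$ is at most that of the quotient $Y$ of $\bigoplus_v\overline We_v$ by the relations
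\[
\xi T_{i+1}\,e_{i,a}=\xi X_{i,a}\,(e_{i+1,1}+e_{i+1,2})\qquad(\xi\in\overline W,\ (i,a)\in\Sigma).
\]
Start with the image of $\overline W(e_{0,1}+e_{0,2})$ in $Y$, which has dimension at most $[G:H]$. Add to it the images of the eight spaces $\overline We_{i,a}$, in the order $i=3,2,1,0$. At each step the relations show that the image of $\overline WT_{i+1}e_{i,a}$ is already present. So each step adds at most $\kappa$ to the dimension, by (\ref{eq:regular}) and Proposition \ref{prop:chain} (1). Hence $\dim Y\le[G:H]+8\kappa$, and $\dim H^{\mathrm{ab}}/p\le8\kappa+1\le9\kappa$.
\end{proof}

%------------------------------------------------------------------
\section{Class groups in the tower}\label{sec:class}

\subsection{The minus part.}
For an open subgroup $H\subset\Gal(L/F)$, put $K_H=kL^H$. This is a CM field, unramified over $kF$. It contains no primitive $p$th root of unity, since $k$ contains none and $kL/k$ is a pro-$p$-extension. Let $\rho$ be the complex conjugation. For a module $X$ on which $\rho$ acts, $X^{\pm}$ denotes the $(\pm1)$-eigenspace of $X\otimes\mathbb Z_{(p)}$. Then
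\begin{equation}\label{eq:pm}
A(K_H)\simeq A(L^H)\oplus A(K_H)^- .
\end{equation}
We abbreviate $\ell=\ell_{0,1}$, $x=x_{0,1}$, $y=y_{0,1}$ and $N=N_{0,1}$.

\begin{proposition}\label{prop:minus}
Let $U\subset G_{(2)}$ be an open normal subgroup of $G$, and put $Q=G/U$. There is an element $\alpha\in\Zp[Q]$ such that, for $\theta=y-1-(x-1)\alpha$,
\[
A(K_H)^-\simeq E_H/(E_HN+E_H\theta)
\]
for all subgroups $H$ with $U\subset H\subset\Gal(L/F)$.
\end{proposition}

\begin{proof}
Put $K=K_U$, so that $\Gal(K/\Q)=Q\times\langle\rho\rangle$. Let $\mathfrak f$ be the product of the primes of $K$ over $S$, and let $C$ be the minus part of the ray class group of $K$ modulo $\mathfrak f$. Since the unit group of $K$ has trivial minus part, there is an exact sequence
\[
0\longrightarrow((O_K/\mathfrak f)^\times)^-\longrightarrow C\longrightarrow A(K)^-\longrightarrow0 .
\]
A prime of $L^U$ over $S\setminus\{\ell\}$ is inert in $K$ and has norm congruent to $1$ modulo $p$, so it contributes nothing to the first term. The primes over $\ell$ split in $K/L^U$, and they do contribute. In particular $C\ne0$.

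We claim that $C$ is a cohomologically trivial $Q$-module. Let $\mathfrak C$ be the id\`ele class group of $K$, and let $\mathcal U$ be the group of unit id\`eles congruent to $1$ modulo $\mathfrak f$, with arbitrary archimedean components. Then $0\to\mathcal U^-\to\mathfrak C^-\to C\to0$ is exact. The module $\mathcal U$ is cohomologically trivial, because $K/k$ is unramified outside $S$ and the groups of principal units over $S$ are uniquely $p$-divisible. For each subgroup $Q'\subset Q$, the cup product with the fundamental class is a $\rho$-equivariant isomorphism $\widehat H^{i-2}(Q',\mathbb Z)\simeq\widehat H^i(Q',\mathfrak C)$. Since $\rho$ commutes with $Q'$, it acts trivially on these groups. Hence $\mathfrak C^-$ is cohomologically trivial, and the claim follows.

Let $M/K$ be the abelian extension with Galois group $C$. Since $\rho$ is central in $\Gal(K/\Q)$ and acts on $C$ as $-1$, we have
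\[
\Gal(M/\Q)\simeq C\rtimes(Q\times\langle\rho\rangle).
\]
At a suitable prime of $M$ over $\ell$, we can choose a generator $\tau=(z,x)$ of the inertia group and a Frobenius element $\sigma=(z',y)$, where $z,z'\in C$. Let $\mathfrak m$ be the maximal ideal of $\Zp[Q]$. The quotient $(C/\mathfrak mC)\rtimes\langle\rho\rangle$ of $\Gal(M/\Q)$ defines an abelian $p$-extension of $k$ on whose Galois group $\rho$ acts as $-1$. As above, this extension is unramified outside $\ell$. The class number of $k$ is prime to $p$, so $C/\mathfrak mC$ is generated by the inertia groups over $\ell$, and hence by $z$. By Nakayama's lemma, $C=\Zp[Q]z$.

Write $z'=\alpha z$. The relation $\sigma\tau=\tau^\ell\sigma$ reads
\[
z'+yz=(1+x+\cdots+x^{\ell-1})z+x^\ell z' .
\]
Since $x^p=1$, this says that $z$ is annihilated by $\Theta=\theta-\frac{\ell-1}{p}N$. The annihilator of $z$ is a left ideal of finite index in $\Zp[Q]$ which is cohomologically trivial. It is therefore a free $\Zp[Q]$-module of rank one (cf.\ \cite[Chapter IX]{Ser}), and it lies in $\mathfrak m$ because $C\ne0$. On the other hand $\Theta\notin\mathfrak m^2$, since $U\subset G_{(2)}$ and the linear term of $\Theta$ modulo $p$ is $T_1-aX_{0,1}\ne0$ for some $a\in\Fp$. Hence $\Theta$ generates the annihilator of $z$.

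The inertia groups of $M/K$ generate the submodule of $C$ generated by $\tau^p=Nz$. Therefore
\[
A(K)^-\simeq\Zp[Q]/(\Zp[Q]N+\Zp[Q]\theta).
\]
Finally, since $K/K_H$ is unramified, there is an exact sequence
\[
H_2(H/U,\Zp)\longrightarrow A(K)_{H/U}\longrightarrow A(K_H)\longrightarrow H_1(H/U,\Zp),
\]
and $\rho$ acts trivially on its outer terms. So $A(K_H)^-$ is the module of $H$-coinvariants of $A(K)^-$, as asserted.
\end{proof}

\subsection{Growth of the mean exponent.}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $k\not\subset\Q(\mu_p)$ be an imaginary quadratic field with class number prime to $p$. There are infinitely many cyclic fields $F$ of degree $p$ for which $K_0=kF$ has a tower
\[
K_0\subset K_1\subset K_2\subset\cdots
\]
with the following properties:
\begin{enumerate}
\item[(1)] Each $K_{m+1}/K_m$ is an unramified cyclic extension of degree $p$.
\item[(2)] $\bigcup_mK_m$ is the compositum of $k$ and the $p$-class field tower of $F$.
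\item[(3)] $\mathbb M(K_m)\ge(\log m)/(100\,p^3)$ for all sufficiently large $m$.
\end{enumerate}
In particular, the mean exponent of $A(K_m)$ tends to infinity.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}.}
Take $S$, $F$, $L$ and $G$ as in Section \ref{sec:koch}. The primes ramified in $F$ are exactly those in $S$, so Lemma \ref{lem:primes} provides infinitely many fields $F$. Refine the chain
\[
\Gal(L/F)\supset H_1\supset H_2\supset\cdots
\]
to a chain in which each subgroup has index $p$ in the preceding one. Let $K_0\subset K_1\subset\cdots$ be the corresponding fields $K_H$. Then (1) and (2) hold.

Let $n\ge2$ and $H_{n+1}\subset H\subset H_n$, and put $\kappa=[G:H]/p^{2n}$. We apply Proposition \ref{prop:minus} with $U=V_{2n+2}$, which is contained in $H$.

We first bound the rank. The linear term of $\theta$ modulo $p$ is regular by (\ref{eq:regular}). Hence Proposition \ref{prop:chain} (1) gives
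\[
\dim_{\Fp}A(K_H)^-/p\le\dim_{\Fp}W_H/W_H\theta\le\kappa .
\]
Together with (\ref{eq:cft}), (\ref{eq:pm}) and Proposition \ref{prop:plus}, this yields
\begin{equation}\label{eq:rank}
\dim_{\Fp}A(K_H)/p\le10\kappa .
\end{equation}

Next we bound the order. Let $H\subset H'\subset\Gal(L/F)$. No conjugate of $x$ lies in $\Gal(L/F)$, so $\langle x\rangle$ acts freely on $H'\backslash G$. Hence $P_{H'}=E_{H'}/E_{H'}N$ is a free $\Zp$-module of rank $(1-p^{-1})[G:H']$. Since $N\theta=(y-1)N$, right multiplication by $\theta$ induces an endomorphism of $P_{H'}$. Its cokernel is the finite group $A(K_{H'})^-$, so
\begin{equation}\label{eq:det}
\log_p|A(K_{H'})^-|=\ord\det(\theta\mid P_{H'}).
\end{equation}

For $n<j<2n$, put $H'=HV_j$ and $H''=HV_{j+1}$. The natural surjection $P_{H''}\to P_{H'}$ commutes with $\theta$. By Proposition \ref{prop:chain} (2), its kernel has rank
\[
(1-p^{-1})\bigl([G:H'']-[G:H']\bigr)\ge(1-p^{-1})^2[G:H'']\ge\tfrac49\,p^{j-1}\kappa .
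\]
By the same proposition, $G_{(p^j+1)}$ acts trivially on $E_{H''}$. So Lemma \ref{lem:eigen} shows that every eigenvalue of $\theta$ on $E_{H''}$, and hence on this kernel, has valuation at least $p^{-j-1}$. By (\ref{eq:det}),
\[
\log_p|A(K_{HV_{j+1}})^-|-\log_p|A(K_{HV_j})^-|\ge\frac{4\kappa}{9p^2}.
\]
We sum over the $n-1$ values of $j$. Since $A(K_{HV_{2n}})^-$ is a quotient of $A(K_H)^-$ by Proposition \ref{prop:minus}, we obtain
\begin{equation}\label{eq:order}
\log_p|A(K_H)|\ge\frac{4(n-1)\kappa}{9p^2}.
\end{equation}
Dividing (\ref{eq:order}) by (\ref{eq:rank}), we find
\begin{equation}\label{eq:mean}
\mathbb M(K_H)\ge\frac{2(n-1)}{45p^2}.\end{equation}

It remains to compare $n$ with the degree. The algebra $\bigoplus_i\mathcal F^i/\mathcal F^{i+1}$ has nine generators of positive degree, so $\dim\mathcal F^i/\mathcal F^{i+1}\le9^i$. The group $G/V_{2n+2}$ injects into $\Lambda/\mathcal F^{(2n+2)p}$. If $K_H=K_m$, it follows that
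\[
m<\log_p[G:H]\le\log_p[G:V_{2n+2}]<9^{(2n+2)p}.
\]
Substituting this in (\ref{eq:mean}), we obtain
\[
\mathbb M(K_m)\ge\frac{\log m}{45\,p^3\log9}-\frac4{45p^2}
\]
for all large $m$. Since $45\log9<100$, this proves (3).\qed

\begin{remark}
The cyclic extension $K_{H_n}/K_{V_n}$ of degree $p^n$ takes the place of the first $n$ layers of a $\Zp$-extension. The bound (\ref{eq:rank}) corresponds to $\mu=0$, and (\ref{eq:order}) corresponds to the term $\lambda n$ in Iwasawa's formula, with $\lambda$ of the size of $\kappa$.
\end{remark}

\begin{remark}
The extension $kL/K_0$ is Galois, but we do not claim that the fields $K_m$ are Galois over $K_0$. Nor do we claim that all subfields of $kL$ of large degree have large mean exponent. The prime $p=2$ is not treated.
\end{remark}

\end{document}
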